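\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}

\title{A Short Proof of Local Existence for the Skew Mean Curvature Flow of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Song and Sun proved that a compact surface in $\Real^4$ can be evolved by the skew mean curvature flow for a time controlled by its area and the $H^{2,2}$-norm of its second fundamental form. We give a short proof of this theorem with an explicit lifespan. The main step is a Sobolev inequality, valid on all closed connected immersed surfaces, which comes from applying Fenchel's theorem to level curves. Neither blow-up analysis nor the Michael--Simon inequality is needed.
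\end{abstract}

\maketitle

\section{Introduction}

The \emph{skew mean curvature flow} (SMCF) moves a submanifold of codimension two by its mean curvature vector turned through a right angle. In this paper $\Si$ is an oriented, compact, connected surface without boundary. An immersion $F:\Si\to\Real^4$ has a second fundamental form $\bA$, a mean curvature vector $\bH=\operatorname{tr}\bA$, an area element $d\mu$ and an area $|\Si|=\int_\Si d\mu$. Its normal planes are oriented, and $J$ denotes their rotation by $+\pi/2$. We study the initial value problem
\begin{equation}\label{e:SMCF}
\p_tF=J\bH,\qquad F(0,\cdot)=F_0 .
\end{equation}

For curves in $\Real^3$ the same law is the vortex filament equation of Da Rios~\cite{Da}. In higher dimensions it models vortex membranes~\cite{Sh,Kh}, and it is a Hamiltonian system with the volume as Hamiltonian~\cite{HV}. As a PDE it is a degenerate quasilinear system of Schr\"odinger type, so even local existence requires an argument.

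Local existence for (\ref{e:SMCF}) was proved by Song and Sun~\cite[Theorem 1.1]{SS}, with a lifespan depending only on the initial area $|\Si_0|$ and on $\norm{\bA_0}_{H^{2,2}}$. Here, for a tensor $S$ with values in the normal bundle,
\[
\norm{S}_{H^{k,2}}^2=\sum_{l=0}^k\int_\Si|\n^lS|^2\,d\mu .
\]
Song~\cite{So} later obtained existence and uniqueness in all dimensions. Huang and Tataru~\cite{HT} treated large noncompact data, constructing smooth solutions by a time discretization. Our aim is an elementary proof of the theorem of Song and Sun, in the following quantitative form.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ with the following property. For every smooth immersion $F_0:\Si\to\Real^4$, the SMCF (\ref{e:SMCF}) has a solution $F\in C^\infty([0,T]\times\Si)$, where
\[
T=c\,\Big(1+\frac{2}{|\Si_0|}+\norm{\bA_0}_{H^{2,2}}^2\Big)^{-2}.
\]
\end{theorem}

As in \cite{SS} and \cite{So}, the solution is a limit of solutions of the perturbed flow
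\begin{equation}\label{e:pSMCF}
\p_tF=(\ep+J)\bH,\qquad F(0,\cdot)=F_0,\qquad 0<\ep\le1 .
\end{equation}
Along (\ref{e:pSMCF}) the norms $\norm{\n^l\bA}_{L^2}$ grow at a rate controlled by $\norm{\bA}_{C^0}^2$. The difficulty is to pass back from integral to pointwise bounds, since the metric is one of the unknowns and its Sobolev constants are not given in advance.

Song and Sun do this by contradiction. They compare Sobolev norms on graphs, extend Langer's compactness theorem~\cite{La}, and exclude every possible blow-up limit. For pointwise bounds on the derivatives of $\bA$ they appeal in addition to the Michael--Simon inequality~\cite{MS}. The proof in \cite{So}, which is the shortest we know, uses Mantegazza's uniform Gagliardo--Nirenberg inequalities~\cite{Ma}, which are also derived from \cite{MS}. These require a bound on $\norm{\bH}_{L^p}$ for some $p>2$. That norm must then be propagated by a separate estimate, and it enters the lifespan stated in \cite{So}. We replace all of these tools by one inequality, whose proof takes about half a page.

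\begin{theorem}\label{t:sobolev}
For every immersion of $\Si$ in a Euclidean space and every smooth tensor $S$ with values in the normal bundle,
\[
\norm{S}_{C^0}^2\le\Big(1+\frac{2}{|\Si|}+\norm{\bA}_{L^2}^2\Big)\norm{S}_{H^{2,2}}^2 .
\]
\end{theorem}

\begin{remark}
The case $S=\bA$ is the curvature estimate of \cite{SS}, with an explicit constant. A round sphere of radius $r$ has $\norm{\bA}_{H^{2,2}}^2=8\pi$ and $|\bA|^2=2/r^2$, so the area must appear. The union of a unit sphere and a small sphere shows that the estimate also needs connectedness, which is implicit in \cite{SS}. On a disconnected surface, Theorem~\ref{t:main} applies to each component.
\end{remark}

The idea is that a regular level set of $|S|^2$ contains a closed curve, which has total curvature at least $2\pi$. This way of estimating a function has clear precedents. Polterovich and Sodin~\cite{PS} used the turning of level curves to obtain Hessian estimates on a fixed surface, and Blaier~\cite{Bl} derived their planar inequality from the theorem of turning tangents and the coarea formula. Simon~\cite[Section 1]{Si} bounded the diameter of a surface by $C\int|\bA|\,d\mu$, which corresponds to slicing by hyperplanes. Our observation is that measuring the curvature of the level curves in the ambient space gives an inequality with a universal constant, and that this is the only Sobolev inequality needed on the moving surface. The method is specific to dimension two.

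Section~\ref{s:pre} collects standard formulas, and Section~\ref{s:estimate} proves Theorem~\ref{t:sobolev}. In Section~\ref{s:existence} we rederive the energy inequality of \cite{SS} and prove Theorem~\ref{t:main}. Beyond textbook analysis and submanifold geometry, we quote only Fenchel's theorem and short time existence for strictly parabolic systems.

\section{Preliminaries}\label{s:pre}

\subsection{Basic identities}

A \emph{normal tensor} is a section of $(T^*\Si)^{\otimes r}\otimes N\Si$ for some $r\ge0$. Its components in a chart are $\Real^4$-valued functions. The Levi-Civita connection of the induced metric $g$ and the normal connection together define $\n$, and $\Delta=g^{ij}\n_i\n_j$. For a normal vector field $\xi$, the formulas of Gauss and Weingarten read
\begin{equation}\label{e:GW}
\p_i\p_jF=\Ga_{ij}^k\p_kF+\bA_{ij},\qquad
\p_i\xi=\n_i\xi-g^{ab}\ip{\xi,\bA_{ia}}\p_bF .
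\end{equation}
When $F$ depends on time, $\n_tS$ is the normal tensor obtained by applying $\p_t$ to the components of $S$ and taking normal parts.

The rotation $J$ commutes with $\n$ and with $\n_t$. Indeed, for a local unit normal field $\nu$, the frame $\nu,J\nu$ is orthonormal. Hence $\n\nu=\omega\otimes J\nu$ and $\n(J\nu)=-\omega\otimes\nu$ for a single $1$-form $\omega$ on space-time.

We write $S*S'$ for any linear combination of metric contractions of $S\otimes S'$, in which $J$ may act on normal factors. The coefficients are constants, bounded independently of the immersion and of $\ep\in(0,1]$. Such products obey the Leibniz rule, and $|S*S'|\le C|S||S'|$. By the Codazzi equation, $\n\bA$ is totally symmetric. By the Gauss and Ricci equations, every normal tensor satisfies
\begin{equation}\label{e:ricci}
\n_i\n_jS-\n_j\n_iS=\bA*\bA*S .
\end{equation}

\begin{lemma}\label{l:variation}
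Suppose that $\bV=\p_tF$ is normal. Then, for every normal tensor $S$,
\begin{gather}
\p_tg_{ij}=-2\ip{\bV,\bA_{ij}},\qquad \p_t\,d\mu=-\ip{\bV,\bH}\,d\mu,\label{e:metric}\\
\p_t\Ga_{ij}^k=-g^{ka}\big(\n_i\ip{\bV,\bA_{ja}}+\n_j\ip{\bV,\bA_{ia}}-\n_a\ip{\bV,\bA_{ij}}\big),\label{e:Gamma}\\
\n_t\bA=\n^2\bV+\bV*\bA*\bA,\label{e:A}\\
\n_t\n S=\n\n_tS+\n\bV*\bA*S+\bV*\n\bA*S.\label{e:commute}
\end{gather}
\end{lemma}

\begin{proof}
Since $\p_t\p_iF=\p_i\bV$, the Weingarten formula gives (\ref{e:metric}). Then (\ref{e:Gamma}) is the usual formula for the variation of the Christoffel symbols. Differentiating the Gauss formula in $t$ and taking normal parts, we get
\[
\n_t\bA_{ij}=(\p_i\p_j\bV-\Ga_{ij}^k\p_k\bV)^\perp=\n_i\n_j\bV-g^{ab}\ip{\bV,\bA_{ja}}\bA_{ib},
\]
which is (\ref{e:A}). For a normal vector field $\xi$, differentiating $\ip{\xi,\p_aF}=0$ shows that $\p_t\xi=\n_t\xi-g^{ab}\ip{\xi,\n_a\bV}\p_bF$. The normal part of the identity $\p_t\p_i\xi=\p_i\p_t\xi$ is therefore
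\[
\n_t\n_i\xi-g^{ab}\ip{\xi,\bA_{ia}}\n_b\bV=\n_i\n_t\xi-g^{ab}\ip{\xi,\n_a\bV}\bA_{ib}.
\]
This proves (\ref{e:commute}) for $S=\xi$. In general, each covariant index of $S$ adds a term $\p_t\Ga*S$, which has the stated form by (\ref{e:Gamma}).
\end{proof}

\subsection{An interpolation inequality}

The next lemma is due to Hamilton~\cite[Section 12]{Ha}. We recall the proof, which uses only integration by parts and H\"older's inequality.

\begin{lemma}\label{l:interpolation}
If $i+j+k=l$, then, with a constant $C$ depending only on $l$,
\[
\big\Vert\,|\n^i\bA|\,|\n^j\bA|\,|\n^k\bA|\,\big\Vert_{L^2}\le C\norm{\bA}_{C^0}^2\norm{\n^l\bA}_{L^2}.
\]
\end{lemma}

\begin{proof}
We may assume $l\ge1$. Put $f_m=\norm{\n^m\bA}_{L^{2l/m}}$ for $0\le m\le l$, so that $f_0=\norm{\bA}_{C^0}$. For $0<m<l$, let $S=\n^{m-1}\bA$ and $p=2l/m>2$. Then
\[
\int_\Si|\n S|^p\,d\mu=-\int_\Si\ip{S,\n^a(|\n S|^{p-2}\n_aS)}\,d\mu\le p\int_\Si|S|\,|\n S|^{p-2}|\n^2S|\,d\mu,
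\]
and H\"older's inequality gives $f_m^2\le 2l\,f_{m-1}f_{m+1}$. Thus the sequence $(2l)^{m^2/2}f_m$ is logarithmically convex, and so $f_m\le Cf_0^{1-m/l}f_l^{m/l}$. (If some $f_m$ vanishes, then $f_1,\dots,f_{l-1}$ all vanish and this bound is trivial.) By H\"older's inequality again, the norm to be estimated is at most $f_if_jf_k\le Cf_0^2f_l$.
\end{proof}

\section{Estimate of the Second Fundamental Form}\label{s:estimate}

Fenchel's theorem states that a smooth closed curve $\beta$ in $\Real^N$, parametrized by arc length $\ell$, satisfies $\int|\beta''|\,d\ell\ge2\pi$. See \cite{Fe} for $N=3$ and \cite{Bo} for all $N$.

\begin{lemma}\label{l:oscillation}
For every immersion $F:\Si\to\Real^N$ and every smooth function $u$ on $\Si$,
\[
2\pi\,(\max u-\min u)\le\int_\Si\big(|\n^2u|+|\bA|\,|\n u|\big)\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $s\in(\min u,\max u)$ be a regular value of $u$. The level set $\{u=s\}$ is a closed $1$-manifold, and it is nonempty because $\Si$ is connected. Let $\gamma$ be one of its circles, parametrized by arc length, and let $\tau=\gamma'$. Differentiating $u\circ\gamma=s$ twice gives
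\[
\n^2u(\tau,\tau)+\ip{\n u,\n_\tau\tau}=0 .
\]
The vectors $\n u$ and $\n_\tau\tau$ are both orthogonal to $\tau$, so they are parallel, as $\dim\Si=2$. Hence $|\n_\tau\tau|\le|\n^2u|/|\n u|$. Since $(F\circ\gamma)''=dF(\n_\tau\tau)+\bA(\tau,\tau)$, Fenchel's theorem yields
\[
2\pi\le\int_{\{u=s\}}\Big(\frac{|\n^2u|}{|\n u|}+|\bA|\Big)\,d\ell .
\]
By Sard's theorem this holds for almost every $s\in(\min u,\max u)$. Now integrate in $s$ and use the coarea formula on the open set $\{\n u\ne0\}$, where $d\ell\,ds=|\n u|\,d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sobolev}]
Write $M=\norm{S}_{C^0}$ and $s_l=\norm{\n^lS}_{L^2}$. The function $u=|S|^2$ satisfies
\[
\min u\le\frac{s_0^2}{|\Si|},\qquad |\n u|\le2M|\n S|,\qquad |\n^2u|\le2|S|\,|\n^2S|+2|\n S|^2 .
\]
By Lemma~\ref{l:oscillation} and the Cauchy--Schwarz inequality,
\[
M^2\le\frac{s_0^2}{|\Si|}+\frac1\pi\big(s_0s_2+s_1^2\big)+\frac1\pi M\norm{\bA}_{L^2}s_1 .
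\]
The second term on the right is at most $\frac12\norm{S}_{H^{2,2}}^2$, and the third is at most $\frac12M^2+\frac12\norm{\bA}_{L^2}^2s_1^2$. Absorbing $\frac12M^2$ into the left side proves the theorem.
\end{proof}

\section{Short Time Existence of SMCF}\label{s:existence}

\subsection{The perturbed flow}

We use the following standard result on strictly parabolic systems; see \cite[Chapter 15, Section 8]{Ta} or \cite[Theorem 1.1]{Hu}. Let $D$ be the Levi-Civita connection of a fixed metric on $\Si$. Let $B^{ij}(q)$ be a tensor whose entries are $4\times4$ matrices, not necessarily symmetric, depending smoothly on $q$ in an open set $O\subset T^*\Si\otimes\Real^4$. Suppose that $\ip{B^{ij}(q)\eta_i\eta_jv,v}>0$ for all $q\in O$, all covectors $\eta\ne0$ and all $v\in\Real^4\setminus\{0\}$. Then, for every smooth $G_0:\Si\to\Real^4$ whose differential takes values in $O$, the problem
\[
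\p_tG=B^{ij}(dG)D_iD_jG,\qquad G(0,\cdot)=G_0
\]
has a smooth solution for a short time. As in \cite{SS}, DeTurck's trick~\cite{De} reduces (\ref{e:pSMCF}) to such a system.

\begin{lemma}\label{l:perturbed}
For every $\ep\in(0,1]$ and every smooth immersion $F_0$, the problem (\ref{e:pSMCF}) has a smooth solution for a short time.
\end{lemma}

\begin{proof}
For an immersion $G$, let $P$ be the orthogonal projection onto its normal plane. The matrices $B^{ij}=g^{ij}(\ep I+JP)$ are smooth functions of the injective linear map $dG$. As $JP$ is skew-symmetric, $\ip{B^{ij}\eta_i\eta_jv,v}=\ep|\eta|_g^2|v|^2$. So the system above has a solution $G$ starting at $F_0$. By (\ref{e:GW}) we have $g^{ij}D_iD_jG=\bH+dG(W)$ for a smooth time-dependent vector field $W$ on $\Si$. Therefore
\[
\p_tG=(\ep+J)\bH+\ep\,dG(W).
\]
Let $\phi_t$ be the flow of $-\ep W$, with $\phi_0=\mathrm{id}$. It preserves the orientation, so $F(t,x)=G(t,\phi_t(x))$ solves (\ref{e:pSMCF}).
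\end{proof}

\subsection{Evolution equations}

\begin{lemma}\label{l:energy}
There are constants $c_l$, depending only on $l\ge0$, such that along (\ref{e:pSMCF})
\[
\frac{d}{dt}\frac1{|\Si|}\le 2\norm{\bA}_{C^0}^2\frac1{|\Si|},\qquad
\frac{d}{dt}\norm{\n^l\bA}_{L^2}^2\le c_l\norm{\bA}_{C^0}^2\norm{\n^l\bA}_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Here $\bV=(\ep+J)\bH$, so (\ref{e:metric}) gives $\p_t\,d\mu=-\ep|\bH|^2d\mu$. Since $|\bH|^2\le2|\bA|^2$, the first inequality follows.

Let $R_l$ stand for any sum of terms $\n^i\bA*\n^j\bA*\n^k\bA$ with $i+j+k=l$. From (\ref{e:A}) and (\ref{e:commute}), by induction on $l$,
\[
\n_t\n^l\bA=(\ep+J)\n^{l+2}\bH+R_l .
\]
The tensor $\n^{l+2}\bA$ is symmetric in its last three indices by the Codazzi equation. By (\ref{e:ricci}), exchanging two adjacent derivative indices changes it by a term $\n^a(\bA*\bA*\n^b\bA)$ with $a+b=l$. Hence it is totally symmetric modulo $R_l$. Comparing its traces over the last two and the first two indices gives $\n^{l+2}\bH=\Delta\n^l\bA+R_l$. Thus $S=\n^l\bA$ satisfies
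\[
\n_tS=(\ep+J)\Delta S+R_l .
\]
Since $J$ is parallel and skew-symmetric,
\[
\int_\Si\ip{(\ep+J)\Delta S,S}\,d\mu=-\ep\int_\Si|\n S|^2\,d\mu\le0 .
\]
By (\ref{e:metric}), the time derivatives of $g$ and $d\mu$ contribute at most $C\norm{\bA}_{C^0}^2\norm{S}_{L^2}^2$ to the derivative of $\norm{S}_{L^2}^2$. Therefore
\[
\frac{d}{dt}\norm{S}_{L^2}^2\le2\norm{R_l}_{L^2}\norm{S}_{L^2}+C\norm{\bA}_{C^0}^2\norm{S}_{L^2}^2,
\]
and Lemma~\ref{l:interpolation} completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For each $\ep\in(0,1]$, choose a smooth solution $F_\ep$ of (\ref{e:pSMCF}), defined on an interval $[0,T_\ep)$, that cannot be extended. It exists by Lemma~\ref{l:perturbed} and Zorn's lemma. We omit the index $\ep$ from geometric quantities.

\emph{Step 1: Curvature bounds.} Set
\[
E(t)=1+\frac2{|\Si|}+\norm{\bA}_{H^{2,2}}^2,\qquad E_0=E(0).
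\]
Theorem~\ref{t:sobolev} with $S=\bA$ gives $\norm{\bA}_{C^0}\le E$. By Lemma~\ref{l:energy}, with $C_0=\max\{2,c_0,c_1,c_2\}$,
\[
E'\le C_0\norm{\bA}_{C^0}^2E\le C_0E^3 .
\]
Hence $E(t)^{-2}\ge E_0^{-2}-2C_0t$. Put
\[
T=\frac{3}{8C_0E_0^2},\qquad I_\ep=[0,T]\cap[0,T_\ep).
\]
Then $\norm{\bA}_{C^0}\le E\le2E_0$ on $I_\ep$. From now on, \emph{bounded} means bounded for $t\in I_\ep$ by a constant independent of $t$ and $\ep$. By Lemma~\ref{l:energy} and Gronwall's inequality, each $\norm{\n^l\bA}_{L^2}$ is bounded. By Theorem~\ref{t:sobolev} with $S=\n^l\bA$, so is each $\norm{\n^l\bA}_{C^0}$, and therefore each $\norm{\n^l\bV}_{C^0}$.

\emph{Step 2: Bounds in coordinates.} This step follows a standard pattern; compare \cite[Section 14]{Ha} and \cite[Section 4]{KS}. By (\ref{e:metric}) and Step 1, $|\p_tg|_g$ is bounded. So on $I_\ep$
\begin{equation}\label{e:equivalent}
C^{-1}g(0)\le g(t)\le Cg(0),
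\end{equation}
with $C$ independent of $\ep$. Cover $\Si$ by finitely many coordinate discs, each relatively compact in a larger chart. On one such disc, let $\mathcal U$ be the family of all components of
\[
g^{-1},\qquad dF_\ep,\qquad \n^l\bA,\qquad \n^l\bV\qquad(l\ge0).
\]
Each member of $\mathcal U$ is bounded, by Step 1 and (\ref{e:equivalent}). Moreover:
\begin{itemize}
\item[(a)] by (\ref{e:Gamma}), each $\p_t\Ga_{ij}^k$ is a polynomial in members of $\mathcal U$;
\item[(b)] by (\ref{e:GW}) and $\n g=0$, each first spatial derivative of a member of $\mathcal U$ is a polynomial in the $\Ga_{ij}^k$ and members of $\mathcal U$.
\end{itemize}
Suppose that each member of $\mathcal U$ has bounded spatial $C^m$-norm. Integrating (a) in time shows that the same is true of the $\Ga_{ij}^k$. By (b), each member of $\mathcal U$ then has bounded spatial $C^{m+1}$-norm. By induction, all spatial derivatives of $F_\ep$ are bounded. So is $F_\ep$ itself, since $\p_tF_\ep=\bV$.

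In the chart, (\ref{e:pSMCF}) has the form $\p_tF=\Phi(\ep,\p F,\p^2F)$, where $\Phi$ is smooth for all real $\ep$ wherever $\p F$ has rank two. By (\ref{e:equivalent}) and the bounds just proved, the arguments of $\Phi$ stay in a compact subset of this domain. Differentiating the equation repeatedly, we see that all space-time derivatives of $F_\ep$ are bounded.

\emph{Step 3: Passage to the limit.} Suppose that $T_\ep\le T$. By Step 2, $F_\ep$ extends smoothly to $t=T_\ep$, and $F_\ep(T_\ep,\cdot)$ is an immersion by (\ref{e:equivalent}). Lemma~\ref{l:perturbed} continues the flow from this immersion. The two pieces join smoothly, because the equation determines all time derivatives from spatial ones. This contradicts the choice of $F_\ep$.

Hence $I_\ep=[0,T]$ for every $\ep$. By Step 2 and the Arzel\`a--Ascoli theorem, there is a sequence $\ep_i\to0$ such that $F_{\ep_i}$ converges in $C^\infty([0,T]\times\Si)$ to a map $F$. By (\ref{e:equivalent}), each $F(t,\cdot)$ is an immersion. Letting $\ep_i\to0$ in (\ref{e:pSMCF}) shows that $F$ solves (\ref{e:SMCF}). This proves the theorem with $c=3/(8C_0)$.
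\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} N. Blaier, \emph{A characterization of the disc through a Hessian equality}, arXiv:0906.1378.

\bibitem{Bo} K. Borsuk, \emph{Sur la courbure totale des courbes ferm\'ees}, Ann. Soc. Polon. Math. \textbf{20} (1947), 251--265.

\bibitem{Da} L. S. Da Rios, \emph{Sul moto d'un liquido indefinito con un filetto vorticoso di forma qualunque}, Rend. Circ. Mat. Palermo \textbf{22} (1906), 117--135.

\bibitem{De} D. DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{Fe} W. Fenchel, \emph{\"Uber Kr\"ummung und Windung geschlossener Raumkurven}, Math. Ann. \textbf{101} (1929), 238--252.

\bibitem{HV} S. Haller and C. Vizman, \emph{Non-linear Grassmannians as coadjoint orbits}, Math. Ann. \textbf{329} (2004), 771--785.

\bibitem{Ha} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

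\bibitem{Hu} H. Huang, \emph{The Cauchy problem for fully nonlinear parabolic systems on manifolds}, arXiv:1506.05030.

\bibitem{HT} J. Huang and D. Tataru, \emph{Local well-posedness of the skew mean curvature flow for large data}, arXiv:2512.21634.

\bibitem{Kh} B. Khesin, \emph{Symplectic structures and dynamics on vortex membranes}, Mosc. Math. J. \textbf{12} (2012), 413--434.

\bibitem{KS} E. Kuwert and R. Sch\"atzle, \emph{Gradient flow for the Willmore functional}, Comm. Anal. Geom. \textbf{10} (2002), 307--339.

\bibitem{La} J. Langer, \emph{A compactness theorem for surfaces with $L_p$-bounded second fundamental form}, Math. Ann. \textbf{270} (1985), 223--234.

\bibitem{Ma} C. Mantegazza, \emph{Smooth geometric evolutions of hypersurfaces}, Geom. Funct. Anal. \textbf{12} (2002), 138--182.

\bibitem{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\Real^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

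\bibitem{PS} L. Polterovich and M. Sodin, \emph{Nodal inequalities on surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{143} (2007), 459--467.

\bibitem{Sh} B. N. Shashikanth, \emph{Vortex dynamics in $\Real^4$}, J. Math. Phys. \textbf{53} (2012), 013103.

\bibitem{Si} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. \textbf{1} (1993), 281--326.

\bibitem{So} C. Song, \emph{Local existence and uniqueness of skew mean curvature flow}, J. Reine Angew. Math. \textbf{776} (2021), 1--26; arXiv:1904.03822.

\bibitem{SS} C. Song and J. Sun, \emph{Skew mean curvature flow}, Commun. Contemp. Math. \textbf{21} (2019), 1750090.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Applied Mathematical Sciences 117, Springer, New York, 2011.

\end{thebibliography}

\end{document}
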